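# Geometric control and sharp decay rates for waves with a dynamic Wentzell boundary

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a wave equation whose boundary carries its own wave equation, in the critical case of equal speeds. In every smooth geometry we prove that the wave group is a compact perturbation of two independent groups: Dirichlet waves in the bulk and free waves on the boundary. This yields a necessary and sufficient geometric condition for uniform stabilization, and the exact minimal observation time. For localized boundary damping, we prove energy decay at rate $1/t$ when the damping controls both the bulk and the boundary. Control of the bulk alone is not sufficient: in an annulus the exact rate can be $t^{-6/7}$. It is not necessary either: in the disk every nonzero damping gives exactly $1/t$.

## 1. Introduction

Let $\overline\Omega$ be a smooth compact connected Riemannian manifold with boundary, of dimension $d\ge2$, for instance a smooth bounded Euclidean domain. Write $\partial\Omega=\Gamma\sqcup\Gamma_D$, where both parts are unions of components and $\Gamma\neq\emptyset$. Consider

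$$
\begin{cases}
u_{tt}-\Delta u+a\,u_t=0&\text{in }\Omega,\\
u_{tt}-\Delta_\Gamma u+\partial_\nu u+b\,u_t=0&\text{on }\Gamma,\\
u=0&\text{on }\Gamma_D.
\end{cases}\tag{1}
$$

Throughout, $a\in C(\overline\Omega)$, $b\in C(\Gamma)$ and $q\in C(\partial\Omega)$ are nonnegative, and $b$ is extended by zero to $\Gamma_D$.

On $H=L^2(\Omega)\oplus L^2(\Gamma)$ define

$$A(u,v)=(-\Delta u,\,-\Delta_\Gamma v+\partial_\nu u),\qquad A_0(w,z)=(-\Delta w,\,-\Delta_\Gamma z).$$

Both domains lie in $H^2(\Omega)\oplus H^2(\Gamma)$. The boundary conditions are $u|_\Gamma=v$, $u|_{\Gamma_D}=0$ for $A$, and $w|_{\partial\Omega}=0$ for $A_0$. Both operators are self-adjoint and nonnegative, with compact resolvent (see [PV, §2.2] for $A$).

The energy of a solution $U=(u,u|_\Gamma)$ is $E=\frac12(\|\sqrt AU\|^2+\|\dot U\|^2)$. When $a=0$, we measure the decay of classical solutions by the nonincreasing function

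$$\mathcal E_b(t)=\sup\big\{E(t):\ \|U(0)\|_{D(A)}+\|\dot U(0)\|_{D(\sqrt A)}\le1\big\}.$$

### Previously known results

For localized boundary damping, Buffe [Bu] proved $\mathcal E_b(t)=O((\log t)^{-2})$. For $b\equiv1$, Parada and Vanspranghe [PV] proved $\mathcal E_b(t)=O(1/t)$ when $\Gamma$ satisfies the geometric control condition. They showed that the exponent is optimal in the disk, and conjectured optimality in every geometry. They also expected the same rate for any localized damping that geometrically controls $\Omega$, and asked whether geometric control is necessary [PV, §4].

Baudouin, Dardé, Ervedoza and Mercado [BDEM] considered an annulus with $(\alpha\partial_t^2-\beta\Delta_\Gamma)u+\partial_\nu u=0$ on the inner circle and a Dirichlet condition on the outer one. Observability from the outer circle holds if $\beta>\alpha$ and fails if $\beta<\alpha$. The positive result has been extended to strongly convex obstacles; see the survey [CMM]. The case $\alpha=\beta$, which a dilation reduces to (1), is listed as open in [PV]. To my knowledge, no necessary and sufficient geometric condition was known for (1).

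### New results

**Theorem 1 (decoupling).** *For every $t\in\mathbb R$, the operator $e^{it\sqrt A}-e^{it\sqrt{A_0}}$ is compact on $H$.*

There is no assumption on the curvature of $\Gamma$ or on the order of contact of rays with it.

Let $T(a,b,q)\in[0,\infty]$ be the infimum of the times $T$ for which there is $C$ such that all finite-energy solutions of the *undamped* problem $\ddot U+AU=0$ satisfy

$$E\le C\int_0^T\Big(\int_\Omega a|u_t|^2+\int_\Gamma b|u_t|^2+\int_{\partial\Omega}q|\partial_\nu u|^2\Big)dt.\tag{2}$$

Define $T_\Omega(a,q)$ in the same way for the Dirichlet wave equation in $\Omega$, and $T_\Gamma(b)$ for the wave equation on the closed manifold $\Gamma$.

**Theorem 2 (observability).** $\ T(a,b,q)=\max\{T_\Omega(a,q),\,T_\Gamma(b)\}$.

The right side is described by classical theorems [RT, BLR, Le, BG]. First, $T_\Gamma(b)<\infty$ if and only if every geodesic of $\Gamma$ meets $\{b>0\}$. Next, suppose that no geodesic has contact of infinite order with $\partial\Omega$. Then:

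- $T_\Omega(a,0)<\infty$ if and only if every generalized geodesic of some fixed length meets $\{a>0\}$.
- $T_\Omega(0,q)<\infty$ if every generalized geodesic of some fixed length meets $\{q>0\}$ at a nondiffractive point.

For bounded damping, exponential stability is equivalent to observability of the undamped equation [Ha]. So Theorem 2 gives the Bardos–Lebeau–Rauch theorem for (1).

**Corollary.** *Assume there is no contact of infinite order. There exist $C,c>0$ with $E(t)\le Ce^{-ct}E(0)$ for all solutions of (1) if and only if both of the following hold:*

1. *every generalized geodesic of $\overline\Omega$ of some fixed length meets $\{a>0\}$;*
2. *every geodesic of $\Gamma$ meets $\{b>0\}$.*

Two consequences of Theorem 2 hold in every geometry. Boundary damping alone never gives uniform decay. Also, (2) always fails when $b=0$, which answers the case $\alpha=\beta$ of [BDEM] in the negative.

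In the remaining theorems $a=0$ and $t\ge1$.

**Theorem 3 (localized boundary damping).** *We have $\mathcal E_b(t)\le C/t$ in each of the following cases.*

*(i) $T_\Omega(0,b)<\infty$ and $T_\Gamma(b)<\infty$.*

*(ii) $\Omega$ is the unit disk, $\Gamma=\partial\Omega$, and $b\not\equiv0$.*

Part (i) proves the rate expected in [PV] for convex domains, where boundary geodesics are generalized geodesics. It also proves it when $d=2$ and $\Gamma$ is connected. Part (ii) shows that geometric control is not necessary for localized damping. In general, however, the expected statement is false.

**Theorem 4 (counterexample).** *Let $\Omega=\{1<|x|<2\}\subset\mathbb R^2$ and $\Gamma=\partial\Omega$. Let $b=1$ on the outer circle and $b=0$ on the inner one, so that $\{b>0\}$ geometrically controls $\Omega$. Then*
$$c\,t^{-6/7}\le\mathcal E_b(t)\le C\,t^{-6/7}.$$

**Theorem 5 (lower bounds).** *Let $b$ be arbitrary.*

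*(i) In every geometry, $\mathcal E_b(t)\ge c/t^2$.*

*(ii) If $\Omega\subset\mathbb R^2$ and its outer boundary has positive curvature and belongs to $\Gamma$, then $\mathcal E_b(t)\ge c/t$.*

By the uniform boundedness principle, (ii) proves the optimality conjecture of [PV] for these domains. I do not settle that conjecture in arbitrary geometry.

### The method

At frequency $1/h$, the coupling $\partial_\nu u$ can be as large as a damping term, so it is not of lower order. Surface waves live exactly on the glancing set, and the Neumann traces of whispering-gallery modes also concentrate there. The main point, Proposition 2.2, is that Neumann traces can never concentrate at the *finer scale* $h$ occupied by surface waves.

The proof uses the classical Airy boundary layer of diffraction theory, but only as a test function, so no parametrix is needed. For other trace estimates near glancing, see [Ta, BHT, Ga]. Decoupling modulo compact operators was used in thermoelasticity in [HLP].

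## 2. Trace estimates

We write $\|\cdot\|$ for the norms of $H$ and $L^2(\Omega)$, and $\|\cdot\|_\Gamma$ for that of $L^2(\Gamma)$. We use the semiclassical Sobolev spaces $H_h^s$ and the standard semiclassical calculus on $\Gamma$ [Zw, Ch. 14]. For $0<h\le1$ put

$$P=-h^2\Delta-1,\qquad Q=-h^2\Delta_\Gamma-1,$$
$$n_h(z)=\|z\|_\Gamma+h^{-1}\|Qz\|_\Gamma,\qquad N_h(U)=\|U\|+h^{-1}\|(h^2A-1)U\|.$$

Thus $(h^2A-1)(u,v)=(Pu,\,Qv+h^2\partial_\nu u)$. By elliptic regularity, $\|z\|_{H_h^2}\le Cn_h(z)$.

**Lemma 2.1.** *For $U=(u,v)\in D(A)$,*
$$\|u\|_{H^1_h}+h^{-1}\|Pu\|+\|h\partial_\nu u\|_{L^2(\partial\Omega)}+n_h(v)\le CN_h(U).$$
*The same holds with $A$ replaced by $A_0$ throughout.*

*Proof.* Pairing $(h^2A-1)U$ with $U$ bounds $\|h\nabla u\|$ and $\|h\nabla_\Gamma v\|_\Gamma$. Rellich's identity, for a vector field equal to $\nu$ on the boundary, gives
$$\Big|\int_{\partial\Omega}\big(|h\partial_\nu u|^2+|u|^2-|h\nabla_{\partial\Omega}u|^2\big)\Big|\le C\|u\|_{H_h^1}\big(\|u\|_{H_h^1}+h^{-1}\|Pu\|\big).$$
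This bounds $h\partial_\nu u$. The boundary component of $(h^2A-1)U$ then bounds $h^{-1}Qv$. The proof for $A_0$ is the same. ∎

Use normal coordinates $(x,y)\in[0,x_0)\times\Gamma$, where $x$ is the distance to $\Gamma$. Then
$$P=-h^2\partial_x^2+Q+xK(x)-h^2m(x,y)\partial_x.\tag{3}$$
Here $m$ is smooth, and $K(x)$ is a smooth family of second-order semiclassical differential operators on $\Gamma$. The principal symbol $\kappa$ of $K(0)$ is real; it is a multiple of the second fundamental form.

If $u,Z\in H^2(\Omega)$, $Z$ vanishes near $\Gamma_D$, and $z=Z|_\Gamma$, Green's formula reads
$$\langle h\partial_\nu u,z\rangle_\Gamma=\langle u,h\partial_\nu Z\rangle_\Gamma+h^{-1}\langle u,PZ\rangle-h^{-1}\langle Pu,Z\rangle.\tag{4}$$

**Proposition 2.2.** *There is a function $\varepsilon(h)\to0$ such that, for small $h$ and all $u\in H^2(\Omega)$, $z\in H^2(\Gamma)$,*
$$|\langle h\partial_\nu u,z\rangle_\Gamma|\le\varepsilon(h)\,\big(\|u\|+h^{-1}\|Pu\|+\|u\|_\Gamma\big)\,n_h(z).$$

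*Proof.* Fix $\delta>0$. We construct an extension $Z$ of $z$ to insert in (4).

*Step 1: profiles.* For each $k\in\mathbb R$ there is $\phi\in C_c^\infty([0,\infty))$ with
$$\phi(0)=1,\qquad\|\phi''-ks\phi\|_{L^2(ds)}<\delta.\tag{5}$$
Indeed, $\operatorname{Ai}(0)\ne0$, so we may set $f(s)=\operatorname{Ai}(k^{1/3}s)/\operatorname{Ai}(0)$, using the real cube root. Whatever the sign of $k$,
$$f''=ksf,\qquad |f|\le C,\qquad |f'|\le C_k(1+s)^{1/4}.$$
Take $\phi(s)=\psi(s/R)f(s)$, where $\psi$ is a cutoff equal to $1$ near $0$. The norm in (5) is $O_k(R^{-1/4})$, so (5) holds for large $R$.

For fixed $\phi$, condition (5) is open in $k$. By compactness of $S^*\Gamma$, we can therefore choose profiles $\phi_j$ and nonnegative $\chi_j\in C_c^\infty(T^*\Gamma)$, $1\le j\le J$, such that:

- $\sum\chi_j\le1$, with equality near $S^*\Gamma$;
- $\phi_j$ satisfies (5) for every value $k$ of $\kappa$ on $\operatorname{supp}\chi_j$.

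*Step 2: the extension.* Set $X_j=\operatorname{Op}_h(\chi_j)$, $X_0=I-\sum_{j\ge1}X_j$ and $\phi_0=\phi_1$. The principal symbol of $X_0$ vanishes near the characteristic set of $Q$, and $[Q,X_j]\in h\Psi_h^1$. Hence
$$\|X_0z\|_{H_h^2}+\sum_{j=0}^J\|QX_jz\|_\Gamma\le C_\delta h\,n_h(z).\tag{6}$$
With $s=h^{-2/3}x$, define
$$Z=\sum_{j=0}^J\phi_j(s)X_jz.$$
Then $Z|_\Gamma=z$, $Z$ is supported in $x\le C_\delta h^{2/3}$, and
$$\|Z\|+\|h\partial_\nu Z\|_\Gamma\le C_\delta h^{1/3}\|z\|_\Gamma.\tag{7}$$

*Step 3: the residual.* By (3),
$$
\begin{aligned}
PZ={}&h^{2/3}\sum_{j=0}^J\big(-\phi_j''+s\phi_jK(0)\big)X_jz\\
&+\sum_{j=0}^J\Big(\phi_jQ+x\phi_j\big(K(x)-K(0)\big)-h^{4/3}m\phi_j'\Big)X_jz .
\end{aligned}
$$
By (6), the second line and the term $j=0$ of the first line are $O_\delta(h)n_h(z)$ in $L^2(\Gamma)$, uniformly in $x$. Their norm in $L^2(\Omega)$ is thus $O_\delta(h^{4/3})n_h(z)$.

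What remains is $h^{2/3}M_sz$, where $M_s=\sum_{j\ge1}(-\phi_j''+s\phi_jK(0))X_j$. Its squared norm in $L^2(\Omega)$ is at most $Ch^2\int\|M_sz\|_\Gamma^2\,ds$, with $C$ independent of $\delta$. The operator $\int M_s^*M_s\,ds$ is a compactly microlocalized pseudodifferential operator, with principal symbol
$$\Big\|\sum_{j\ge1}\chi_j\,(-\phi_j''+\kappa s\phi_j)\Big\|^2_{L^2(ds)}\le\delta^2 .$$
Its norm is therefore at most $\delta^2+o_\delta(1)$. We conclude that
$$\|PZ\|\le(C\delta+o_\delta(1))\,h\,n_h(z).$$
Insert this and (7) into (4). The best constant in the proposition satisfies $\limsup_{h\to0}\varepsilon(h)\le C\delta$, and $\delta$ was arbitrary. ∎

## 3. Proof of Theorem 1

Put $\Lambda=(A+1)^{1/2}$ and $\Lambda_0=(A_0+1)^{1/2}$. The operator $e^{it\Lambda}-e^{it\sqrt A}$ is a function of $A$ that vanishes at infinity, so it is compact. The same holds for $A_0$. It thus suffices to treat $\Lambda$ and $\Lambda_0$.

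For $F=(u,v)\in D(A)$ and $G=(w,z)\in D(A_0)$, Green's formula gives
$$\mathcal I(F,G):=\langle AF,G\rangle-\langle F,A_0G\rangle=\langle v,\partial_\nu w\rangle_\Gamma+\langle\partial_\nu u,z\rangle_\Gamma.\tag{8}$$
Let $F$ and $G$ be finite sums of eigenvectors of $A$ and $A_0$ respectively. For integers $m,n\ge1$ set
$$F_m=1_{[m,m+1)}(\Lambda)F=(u_m,v_m),\qquad G_n=1_{[n,n+1)}(\Lambda_0)G=(w_n,z_n).$$

**Claim.** There are $\epsilon_M\to0$ such that, if $F_m=0$ for $m<M$, then
$$\Sigma(F,G):=\sum_{m,n}\frac{|\mathcal I(F_m,G_n)|}{(m+n)(1+|m-n|)}\le\epsilon_M\|F\|\|G\|.\tag{9}$$

To prove this, let $L=\sqrt{-\Delta_\Gamma}$, $W_m=1+|L-m|$ and $g_n=n^{-1}\partial_\nu w_n$. Lemma 2.1, with $h=1/m$ and $h=1/n$ respectively, gives
$$\|W_mv_m\|_\Gamma\le C\|F_m\|,\qquad\|g_n\|_\Gamma\le C\|G_n\|.$$
Also $\sum_mW_m^{-2}\le C$, by the spectral theorem. By Cauchy–Schwarz, the first term of (8) contributes to the range $|m-n|>R$ at most
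$$
C\sum_{|m-n|>R}\frac{\|F_m\|\,\|W_m^{-1}g_n\|_\Gamma}{|m-n|}
\le C\Big(\sum_{|m-n|>R}\frac{\|F_m\|^2}{|m-n|^2}\Big)^{1/2}\Big(\sum_{m,n}\|W_m^{-1}g_n\|_\Gamma^2\Big)^{1/2}.
$$
This is at most $CR^{-1/2}\|F\|\|G\|$. The second term of (8) is bounded in the same way, with $m$ and $n$ exchanged.

Now let $|m-n|\le R$ and $m\ge M$. Apply Lemma 2.1 and Proposition 2.2, with $h=1/m$, to both terms of (8). This gives
$$m^{-1}|\mathcal I(F_m,G_n)|\le C_R\,\varepsilon(1/m)\|F_m\|\|G_n\|.$$
These terms sum to at most $C_R\sup_{h\le1/M}\varepsilon(h)\,\|F\|\|G\|$. Choosing $R$ large and then $M$ large proves the claim.

Let $D=e^{-it\Lambda_0}e^{it\Lambda}-I$. If $\Lambda\psi=\lambda\psi$ and $\Lambda_0\varphi=\mu\varphi$, then
$$\langle D\psi,\varphi\rangle=\sigma(\lambda,\mu)\,\mathcal I(\psi,\varphi),\qquad\sigma(\lambda,\mu)=\frac{e^{it(\lambda-\mu)}-1}{\lambda^2-\mu^2}.$$
The function $\sigma$ extends smoothly to $\lambda=\mu>0$, where both sides of the identity vanish. Within distance $1/2$ of the square $[m,m+1]\times[n,n+1]$, $\sigma$ and each of its derivatives are $O_t\big((m+n)^{-1}(1+|m-n|)^{-1}\big)$. Cutting off and expanding in a Fourier series, we obtain on that square
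$$\sigma=\sum_{j,k\in\mathbb Z}c^{mn}_{jk}e^{ij\lambda}e^{-ik\mu},\qquad|c_{jk}^{mn}|\le\frac{C_t}{(1+j^2)(1+k^2)(m+n)(1+|m-n|)}.$$
Hence, for $F$ as in the claim,
$$|\langle DF,G\rangle|\le C_t\sum_{j,k}\frac{\Sigma(e^{ij\Lambda}F,e^{ik\Lambda_0}G)}{(1+j^2)(1+k^2)}\le C_t'\,\epsilon_M\|F\|\|G\|.$$
So $\|D\,1_{[M,\infty)}(\Lambda)\|\to0$, and $D$ is a norm limit of finite-rank operators. ∎

## 4. Proof of Theorem 2

### The observation maps differ by a compact operator

Let $S=\sqrt A$, and let $S^{-1}$ be its inverse on $(\ker S)^\perp$, extended by zero. For $F=(F_+,F_-)\in H\times H$ put
$$U(t)=-iS^{-1}\big(e^{itS}F_+-e^{-itS}F_-\big)=(u,v).$$
This parametrizes the finite-energy undamped solutions orthogonal to $\ker A$. Their energy is $\|F\|^2$ when $F_\pm\perp\ker A$. Define $U^0=(w,z)$ from $A_0$ in the same way. On the time interval $(0,T)$, let
$$\mathcal OF=(\sqrt a\,u_t,\sqrt b\,v_t,\sqrt q\,\partial_\nu u),\qquad\mathcal O_0F=(\sqrt a\,w_t,\sqrt b\,z_t,\sqrt q\,\partial_\nu w).$$

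Let $0\le\theta\in C_c^\infty(\mathbb R)$, and let $r$ be one of $u$, $w$, $u-w$. Each solves the wave equation in $\Omega$, so the time-dependent Rellich identity gives
$$\Big|\int\theta\int_{\partial\Omega}\big(|\partial_\nu r|^2+|r_t|^2-|\nabla_{\partial\Omega}r|^2\big)\Big|\le C_\theta\int_{\operatorname{supp}\theta}\int_\Omega\big(|r_t|^2+|\nabla r|^2\big).\tag{10}$$
For $r=u$ and $r=w$, this bounds the Neumann traces in $L^2_{\rm loc}(\mathbb R\times\partial\Omega)$ by $C\|F\|$. Thus $\mathcal O$ and $\mathcal O_0$ are bounded maps into $L^2$. Estimate (10) and the identities below extend to finite-energy solutions by approximating $U$ and $U^0$ separately.

Let $F$ run through a weakly null sequence, and take $r=u-w$. Since $S^{-1}$ and its analogue for $A_0$ are compact, $U,U^0\to0$ in $L^2_{\rm loc}(\mathbb R;H)$. By Theorem 1 and dominated convergence, $\dot U-\dot U^0\to0$ in the same space. This handles the first two components of $\mathcal O-\mathcal O_0$.

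For the third, multiply the equation for $r$ by $\theta\bar r$, and the boundary equation for $v$ by $\theta\bar v$. Since $r|_\Gamma=v$ and $r|_{\Gamma_D}=0$, we get
$$\int\theta\big(\|\nabla r\|^2-\|r_t\|^2\big)=\int\big(\theta'\langle r_t,r\rangle+\theta\langle\partial_\nu r,v\rangle_\Gamma\big)\to0,$$
$$\int\theta\big(\|\nabla_\Gamma v\|_\Gamma^2-\|v_t\|_\Gamma^2\big)=\int\big(\theta'\langle v_t,v\rangle_\Gamma-\theta\langle\partial_\nu u,v\rangle_\Gamma\big)\to0.$$
The first line holds for every $\theta$, so the right side of (10) tends to zero. The second line and (10) then give $\partial_\nu r\to0$ in $L^2_{\rm loc}$. Hence $\mathcal O-\mathcal O_0$ is compact.

### Low frequencies

Say that *high-frequency observability* holds in time $T$ if $\mathcal O$ is bounded below on data with frequencies above some $M$. Equivalently, $\mathcal O$ maps no weakly null sequence of unit vectors to a sequence tending to zero. This property is stable under compact perturbations, so it holds for $A$ exactly when it holds for $A_0$.

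We use the following standard fact [TW, Prop. 6.4.4]. Consider a unitary group whose generator has compact resolvent, with an admissible observation operator. Suppose that high-frequency observability holds in time $T$ and that no eigenvector has zero observation. Then exact observability holds in every time $T'>T$. We apply this to the unitary evolution of $(SU,\dot U)$ on $(\ker S)^\perp\times H$, and to its analogues for the two decoupled equations.

Suppose $T>\max\{T_\Omega(a,q),T_\Gamma(b)\}$. Then high-frequency observability holds for $A$, and $b\not\equiv0$. Let $(u,v)$ be an eigenvector of $A$ with $bv=0$. The boundary equation gives $\partial_\nu u=0$ on $\{b>0\}$, so $u$ has zero Cauchy data there. Elliptic unique continuation gives $u=0$, a contradiction. Therefore $T(a,b,q)\le T$.

Conversely, suppose $T>T(a,b,q)$. Then both decoupled equations are observable at high frequencies in time $T$. In particular $(a,q)\not\equiv0$, and $b\not\equiv0$ on each component of $\Gamma$. By unique continuation, none of their eigenfunctions has zero observation. Therefore $T_\Omega(a,q)\le T$ and $T_\Gamma(b)\le T$. ∎

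## 5. Proof of Theorem 3

Put $B(u,v)=(0,bv)$. An *$o(h^{1+\alpha})$-quasimode* is a sequence $h\to0$, $U=(u,v)\in D(A)$, such that
$$\|U\|=1,\qquad\|(h^2A-1+ihB)U\|=o(h^{1+\alpha}).$$
If $b\not\equiv0$, we have just seen that $B$ annihilates no eigenvector of $A$. The Borichev–Tomilov theorem [BT], in the form [AL, Prop. 2.4], then says:
$$\text{if there is no }o(h^{1+\alpha})\text{-quasimode, then }\mathcal E_b(t)=O(t^{-2/\alpha}).\tag{11}$$

We write $g=h\partial_\nu u$.

**Lemma 5.1.** *An $o(h^3)$-quasimode satisfies*
$$\|\sqrt b\,v\|_\Gamma=o(h),\qquad\|(h^2A-1)U\|=o(h^2),\qquad\|\sqrt b\,g\|_\Gamma\to0.$$

*Proof.* Pairing with $U$ and taking imaginary parts gives the first estimate, and the second follows. In particular $N_h(U)=O(1)$, so Lemma 2.1 applies.

Let $\Pi=1_{[1,\infty)}(Q)$. We first show that
$$\|\Pi g\|_\Gamma=O(h^{1/2}).\tag{12}$$
Take a smooth $z=\Pi z$ with $\|z\|_\Gamma=1$. Set $Z=\psi(x)e^{-x\sqrt Q/h}z$, where $\psi$ is a fixed cutoff in the collar, equal to $1$ near $0$. On the range of $\Pi$, the $H_h^s$ norm is equivalent to $\|Q^{s/2}\cdot\|_\Gamma$. Integrating the exponentials in $x$ gives
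$$\|Z\|+\|h\partial_xZ\|_{L^2_xH_h^{-1}}=O(h^{1/2}),\qquad\|xZ\|_{L^2_xH^1_h}=O(h^{3/2}).$$
The exponential is annihilated by $-h^2\partial_x^2+Q$. So (3) gives $\|PZ\|_{L_x^2H_h^{-1}}=O(h^{3/2})$. Moreover,
$$|\langle v,h\partial_\nu Z\rangle_\Gamma|=|\langle Qv,Q^{-1/2}z\rangle_\Gamma|=O(h).$$
Since $u$ is bounded in $H_h^1$, formula (4) proves (12).

Let $\theta\in C_c^\infty(\{b>0\})$ be real. The boundary equation is $hg=-Qv+o(h^2)$. Since $Q$ is local,
$$\|\theta^2g\|_{H_h^{-2}}\le C_\theta h^{-1}\|\sqrt b\,v\|_\Gamma+o(h)\to0.$$
Consequently
$$\|\theta g\|_\Gamma^2\le\|\theta^2g\|_{H_h^{-2}}\|(1-\Pi)g\|_{H_h^2}+C_\theta\|g\|_\Gamma\|\Pi g\|_\Gamma\to0.$$
As $g$ is bounded in $L^2$ and $\sqrt b$ is a uniform limit of such functions $\theta$, the lemma follows. ∎

Suppose that $\|U\|=1$ and $\eta_h:=\|(A-h^{-2})U\|\to0$. Let $\tilde U$ be the spectral projection of $U$ onto $|A-h^{-2}|\le\sqrt{\eta_h}+h$. Then
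$$N_h(U-\tilde U)\to0,\qquad\sqrt A=h^{-1}+o(h)\ \text{ on the spectral support of }\tilde U.\tag{13}$$
By Lemma 2.1, the traces $\tilde v,\tilde g$ of $\tilde U$ differ from $v,g$ by $o(1)$ in $L^2$.

**Lemma 5.2.** *If $T(0,b',q)<\infty$, there is no sequence with $\|U\|=1$, $(h^2A-1)U=o(h^2)$ and $\|\sqrt{b'}\,v\|_\Gamma+\|\sqrt q\,g\|_{L^2(\partial\Omega)}\to0$.*

*Proof.* The undamped solution $V(t)=he^{it\sqrt A}\tilde U$ has energy tending to $1$. By (13), both $h^{-1}V$ and $-i\dot V$ differ from $e^{it/h}U$ by $o(1)$ in the norm $N_h$, uniformly for bounded $t$. By Lemma 2.1, the right side of (2) with weights $(0,b',q)$ tends to zero. This is a contradiction. ∎

**Proof of (i).** Theorem 2 gives $T(0,b,b)<\infty$. Lemmas 5.1 and 5.2 exclude $o(h^3)$-quasimodes. Apply (11) with $\alpha=2$. ∎

**Proof of (ii).** We use a lacunarity argument in the spirit of [Ja]; compare [ALM] for the Dirichlet Schrödinger equation in the disk. Suppose there is an $o(h^3)$-quasimode, and put $\lambda=1/h$. By (13), $\tilde U$ is a combination of eigenfunctions $J_n(\mu r)e^{in\theta}$ with $\mu=\lambda+o(1/\lambda)$ uniformly, where
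$$\mu J_n'(\mu)=(\mu^2-n^2)J_n(\mu).\tag{14}$$
The Rayleigh quotient shows $|n|\le\mu$. Let $\mathcal N$ be the set of integers $n$ that occur.

*Claim: for each $R$ and all small $h$, no interval of length $R$ contains three points of $\mathcal N$.*

Otherwise, along a subsequence, (14) has solutions $(n+k_i,\mu_i)$ with fixed integers $0=k_1<k_2<k_3$. Using the symmetry $n\mapsto-n$ of (14), we may assume $n/\lambda\to\eta\in[0,1]$.

*Case $\eta<1$.* Apply stationary phase to $J_n(\mu)=\frac1{2\pi}\int_0^{2\pi}e^{i(\mu\sin t-nt)}dt$ and to its derivative. For $n/\mu$ near $\eta$ this gives
$$J_n(\mu)-\frac{\mu J_n'(\mu)}{\mu^2-n^2}=\mu^{-1/2}\operatorname{Re}\Big[e^{i\Phi(n,\mu)}\big(c_0(n/\mu)+\mu^{-1}c_1(n/\mu)+O(\mu^{-2})\big)\Big].$$
Here $c_0>0$ and $c_1$ are smooth, and $\Phi=\sqrt{\mu^2-n^2}-n\arccos(n/\mu)-\pi/4$. Since $|\partial_\mu\Phi|\le1$, there is a constant $c$, independent of $i$, such that
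$$\Phi(n+k_i,\lambda)+c/\lambda+o(1/\lambda)\in\tfrac\pi2+\pi\mathbb Z,\qquad i=1,2,3.$$
Combine these relations with the integer coefficients $k_3-k_2$, $-k_3$, $k_2$. Since $\partial_n^2\Phi=(\mu^2-n^2)^{-1/2}$, we obtain
$$\frac{k_2k_3(k_3-k_2)+o(1)}{2\lambda\sqrt{1-\eta^2}}\in\pi\mathbb Z.$$
This is impossible for large $\lambda$.

*Case $\eta=1$.* Let $\mathbf j_n=(J_n,J_n')$. Passing to a subsequence, assume
$$\mathbf j_n(\lambda)/|\mathbf j_n(\lambda)|\to(\alpha,\beta)\ne0,\qquad\lambda-n\to s\in[0,\infty].$$
Use the recurrences $J_{n+1}=\frac n\mu J_n-J_n'$ and $J_{n+1}'=J_n-\frac{n+1}\mu J_{n+1}$. Bessel's equation has bounded coefficients between $\lambda$ and $\mu_i$, so
$$\mathbf j_{n+k_i}(\mu_i)/|\mathbf j_n(\lambda)|\to(\alpha-k_i\beta,\ \beta).$$
If $s<\infty$, then (14) gives $\beta=2(s-k)(\alpha-k\beta)$ for three values of $k$. If $s=\infty$, it gives $\alpha-k\beta=0$ for three values of $k$. Either way $\alpha=\beta=0$, a contradiction. This proves the claim.

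Thus $\mathcal N$ splits into groups of at most two points, separated by gaps larger than $R/2$. Choose a smooth $\rho\not\equiv0$ with $0\le\rho\le b$. Its Fourier coefficients satisfy $c_\rho:=\hat\rho(0)-\max_{k\ne0}|\hat\rho(k)|>0$. Every trigonometric polynomial $p$ with spectrum in $\mathcal N$ then satisfies
$$\int\rho|p|^2\ge\Big(c_\rho-\sum_{|k|>R/2}|\hat\rho(k)|\Big)\int|p|^2.$$
Fix $R$ so that the bracket is positive, and take $p=\tilde v$ and $p=\tilde g$. By Lemma 5.1, $v$ and $g$ tend to zero in $L^2$ of the whole circle. This contradicts Lemma 5.2, because $T(0,1,1)<\infty$ by Theorem 2. Now apply (11). ∎

## 6. Proof of Theorem 5

**Lemma 6.1.** *Let $\lambda,T\ge1$. Suppose that $U=(u,v)\in D(A)$ satisfies*
$$\|U\|=1,\qquad\|(A-\lambda^2)U\|\le\lambda/T,\qquad\|\sqrt b\,v\|_\Gamma^2\le1/T.$$
*Then $\mathcal E_b(T/10)\ge c\lambda^{-2}$.*

*Proof.* Let $V$ be the damped solution with data $(U,i\lambda U)$. These data have norm $O(\lambda^2)$ in $D(A)\times D(\sqrt A)$. The difference $R=V-e^{i\lambda t}U$ has zero data and satisfies
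$$\ddot R+AR+B\dot R=-e^{i\lambda t}\big((A-\lambda^2)U+i\lambda BU\big).$$
Absorbing the last term in the dissipation, we find that its energy obeys
$$\dot E_R\le\frac{\lambda^2}{4T}+\frac\lambda T\sqrt{2E_R}\le\frac{\lambda^2+E_R}T.$$
So $E_R\le\lambda^2/8$ for $t\le T/10$, and hence $\|\dot V\|\ge\lambda/2$ on that interval. ∎

**Proof of (i).** Let $(u_j,v_j)$, $1\le j\le N$, be orthonormal eigenvectors of $\sqrt A$ spanning the frequencies $1\le\lambda_j\le\lambda$. The form domain of $A$ contains $H_0^1(\Omega)\oplus\{0\}$. By min–max and Weyl's law, $N\ge c\lambda^d$ for large $\lambda$.

Lemma 2.1 gives $\|(L-\lambda_j)v_j\|_\Gamma\le C$, so $\|1_{L>2\lambda}v_j\|_\Gamma\le C/\lambda$. Bessel's inequality in $H$ gives
$$\sum_j\|1_{L\le2\lambda}v_j\|_\Gamma^2\le\operatorname{rank}1_{L\le2\lambda}\le C\lambda^{d-1}.$$
Hence some $j$ has $\|v_j\|_\Gamma^2\le C/\lambda$. Lemma 6.1 gives $\mathcal E_b(c\lambda)\ge c\lambda^{-2}$ for all large $\lambda$. ∎

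These eigenvectors also show that the Schrödinger observability from the Dirichlet trace proposed in [PV, §4] fails in every geometry.

**Proof of (ii).** We adapt the construction of quasimodes on invariant tori [La, CdV] to the dynamic boundary condition. Let $\Gamma'$ be the outer boundary. Lazutkin's theorem [La] (see also [KP] for the $C^\infty$ setting) gives smooth caustics of positive curvature arbitrarily close to $\Gamma'$. On each of them, the billiard map is smoothly conjugate to a Diophantine rotation. Fix one that encloses all holes of $\Omega$, and put the origin inside it.

*Geometry.* Let $\omega(\theta)=(\cos\theta,\sin\theta)$. The positively oriented tangent to the caustic with direction $\omega(\theta)$ has equation $x\cdot\omega'(\theta)=p(\theta)$, where $p$ is smooth and never zero. Set
$$\varphi(x,\theta)=x\cdot\omega(\theta)-\int_0^\theta p,\qquad\ell=\int_0^{2\pi}p\ne0.$$
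The critical points of $\varphi(x,\cdot)$ correspond to the tangents through $x$. There are none inside the caustic. Outside it there are two, both nondegenerate. Near $\Gamma'$ call them $\theta_-(x)$ (incoming) and $\theta_+(x)$ (outgoing), working on the universal cover of a collar.

There is an angle variable $\vartheta(\theta)$, with $\vartheta(\theta+2\pi)=\vartheta(\theta)+2\pi$, such that
$$\vartheta(\theta_+)-\vartheta(\theta_-)=\rho\quad\text{on }\Gamma',$$
where $\rho/2\pi$ is Diophantine. The critical values $\varphi_\pm$ have gradients $\omega(\theta_\pm)$. By the law of reflection, $\varphi_+-\varphi_-$ equals a constant $\tau$ on $\Gamma'$.

Along a billiard orbit $(x_j)$ tangent to the caustic, we have
$$\varphi_+(x_{j+1})-\varphi_+(x_j)=\tau+|x_{j+1}-x_j|,\qquad\varphi_+(x_j)=-j\rho\ell/2\pi+O(1).$$
Therefore $\gamma:=\tau+\rho\ell/2\pi$ is minus the mean chord length. In particular $\gamma\ne0$.

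*The quasimode.* Let $n$ be an integer of large modulus with the sign of $\ell$. Let $\mu$ range over a bounded subset of $\mathbb C$, and put $\lambda=2\pi(n+\mu)/\ell$. For smooth periodic functions $\beta_j$ to be chosen, let $\beta=\beta_0+\lambda^{-1}\beta_1+\lambda^{-2}\beta_2$ and
$$u(x)=\lambda^{1/2}\int_0^{2\pi}e^{i\lambda\varphi(x,\theta)+i\mu\vartheta(\theta)+\beta(\theta)}\,d\theta .$$
The integrand is periodic, and $(\Delta+\lambda^2)u=0$ exactly. Since $\operatorname{Im}\lambda$ is bounded, stationary phase applies. Near $\Gamma'$ it gives
$$u=I_++I_-+O(|\lambda|^{-1}),\qquad I_\pm=k_\pm e^{i\lambda\varphi_\pm+(i\mu\vartheta+\beta)(\theta_\pm)},\tag{15}$$
where $k_\pm$ are smooth, nonvanishing and of constant argument. On $\Gamma'$ it gives
$$\lambda^{-2}(-\Delta_\Gamma+\partial_\nu-\lambda^2)u=-\xi^2\sum_\pm I_\pm\big(1+\lambda^{-1}k_{1,\pm}+\lambda^{-2}k_{2,\pm}\big)+O(|\lambda|^{-3}).\tag{16}$$
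Here $\xi^2=1-|\nabla_\Gamma\varphi_\pm|^2>0$. Each $k_{j,\pm}$ is a polynomial, with smooth coefficients, in $\mu$ and the derivatives of $\beta_0,\dots,\beta_{j-1}$ at $\theta_\pm$.

Taking logarithms, we see that the two terms in (16) cancel up to $O(|\lambda|^{-3})$ provided that
$$i\lambda\tau+i\mu\rho+\sum_{j=0}^2\lambda^{-j}\big(\beta_j(\theta_+)-\beta_j(\theta_-)+f_j\big)\in2\pi i\mathbb Z.\tag{17}$$
Here $f_0=\log(-k_+/k_-)$, and $f_1,f_2$ have the same kind of dependence as $k_{1,\pm},k_{2,\pm}$.

Since the rotation is Diophantine, we can choose $\beta_0,\beta_1,\beta_2$ successively, by Fourier series in $\vartheta$, so that each bracket in (17) is a constant $c_j(\mu)$. These constants are polynomials in $\mu$, and $c_0$ does not depend on $\mu$. Condition (17) then follows from
$$\frac{2\pi i\gamma}\ell\,\mu+c_0+\lambda^{-1}c_1(\mu)+\lambda^{-2}c_2(\mu)=2\pi i\Big(\Big\lfloor\frac{n\tau}\ell\Big\rfloor-\frac{n\tau}\ell\Big).$$
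The right side is bounded and $\gamma\neq0$. By Rouché's theorem, there is a solution $\mu$ in a fixed disk for all large $|n|$.

*Conclusion.* Near the holes, $u$ and its derivatives are $O(|\lambda|^{-\infty})$, and we cut $u$ off there. We obtain $U=(u,v)\in D(A)$ with $\|(A-\lambda^2)U\|=O(|\lambda|^{-1})$.

The cancellation in (16) gives $I_++I_-=O(|\lambda|^{-1})$ on $\Gamma'$, so $\|v\|_\Gamma=O(|\lambda|^{-1})$. Also $\|u\|\ge c$ by (15), because $|I_\pm|\ge c$ and $\nabla(\varphi_+-\varphi_-)\ne0$ in the collar. By self-adjointness, replacing $\lambda^2$ by its real part does not increase the residual.

Lemma 6.1 now gives $\mathcal E_b(cn^2)\ge cn^{-2}$ for all large $|n|$. Monotonicity of $\mathcal E_b$ finishes the proof. ∎

## 7. Proof of Theorem 4

Let $\mathsf H=J_n+iY_n$ and $\zeta=\sqrt3-\pi/3$. We use the following classical facts [Wa, Chs. 3, 8, 13]. The modulus $|\mathsf H|$ decreases on $(0,\infty)$, and $\operatorname{Im}(\overline{\mathsf H}\mathsf H')(x)=2/(\pi x)$. For $\lambda=n+s$, uniformly for bounded $s$,
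$$
\begin{aligned}
\mathsf H(\lambda)&=c_1n^{-1/3}\big(e^{-i\pi/3}+o(1)\big),&\mathsf H'(\lambda)&=O(n^{-2/3}),\\
\mathsf H(2\lambda)&=c_2n^{-1/2}\big(e^{i(n\zeta+\sqrt3s-\pi/4)}+o(1)\big),&\mathsf H'(2\lambda)&=O(n^{-1/2}),
\end{aligned}\tag{18}
$$
with $c_1,c_2>0$.

**Lower bound.** Let $|s|\le1/10$, and set
$$\tau=\frac\lambda{n^2/4-\lambda^2},\qquad f(r)=\operatorname{Im}\Big(\overline{\mathsf H(\lambda r)}\,(\mathsf H+\tau\mathsf H')(2\lambda)\Big).$$
Then $f(2)=\tau/(\pi\lambda)=O(n^{-2})$ and $f'(2)=-1/\pi$. So $f(r)e^{in\theta}$ solves the Helmholtz equation and the undamped boundary condition at $r=2$. It is an eigenfunction of $A$ if, in addition,
$$(n^2-\lambda^2)f(1)=f'(1).\tag{19}$$
By (18),
$$f(1)=c_1c_2n^{-5/6}\big(\sin(n\zeta+\sqrt3s+\pi/12)+o(1)\big),\qquad f'(1)=O(n^{-1/6}).$$
Restrict to those $n$ with $\sin(n\zeta+\pi/12)\ge1/2$. They have bounded gaps, because $0<\zeta<2\pi/3$. For large such $n$ we have $f(1)\ge cn^{-5/6}$, so (19) becomes
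$$-2ns+O(n^{2/3})=0.$$
By the intermediate value theorem, this has a solution with $|s|<1/10$. The normalized eigenvector satisfies
$$\|\sqrt b\,v\|_\Gamma^2\le C|f(2)/f(1)|^2\le Cn^{-7/3}.$$
Lemma 6.1 gives $\mathcal E_b(cn^{7/3})\ge cn^{-2}$. By monotonicity, $\mathcal E_b(t)\ge ct^{-6/7}$.

**Upper bound.** By (11), it suffices to exclude $o(h^{10/3})$-quasimodes. The operator commutes with rotations, so if one exists we may take it of the form $f(r)e^{in\theta}$ with $n\ge0$. Put $\lambda=1/h$. Taking imaginary parts, as in Lemma 5.1, gives $f(2)=o(h^{7/6})$.

The outer circle controls the annulus, so $T(0,1,b)<\infty$ by Theorem 2. Lemmas 5.1 and 5.2 therefore force $|f(1)|\ge c$ for small $h$. Lemma 2.1 then gives $|n-\lambda|\le C$. The outer boundary condition now gives $f'(2)=o(n^{5/6})$.

Let $k(r)=\operatorname{Im}(\overline{\mathsf H(\lambda)}\mathsf H(\lambda r))$. It solves the radial Helmholtz equation, and
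$$k(1)=0,\quad k'(1)=2/\pi,\quad k(2)=O(n^{-5/6}),\quad k'(2)=O(n^{1/6}),\quad\sup_{[1,2]}|k|=O(1).$$
The function $f$ solves the same equation up to an error $o(h^{4/3})$ in $L^2(1,2)$. Green's identity gives
$$\tfrac2\pi f(1)=2\big(f(2)k'(2)-f'(2)k(2)\big)+o(1)=o(1).$$
This contradicts $|f(1)|\ge c$. ∎

## References

- [AL] N. Anantharaman, M. Léautaud, *Sharp polynomial decay rates for the damped wave equation on the torus*, Anal. PDE 7 (2014).
- [ALM] N. Anantharaman, M. Léautaud, F. Macià, *Wigner measures and observability for the Schrödinger equation on the disk*, Invent. Math. 206 (2016).
- [BDEM] L. Baudouin, J. Dardé, S. Ervedoza, A. Mercado, *A unified strategy for observability of waves in an annulus with various boundary conditions* (2022), hal-03401646.
- [BG] N. Burq, P. Gérard, *Condition nécessaire et suffisante pour la contrôlabilité exacte des ondes*, C. R. Acad. Sci. Paris 325 (1997).
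- [BHT] A. Barnett, A. Hassell, M. Tacy, *Comparable upper and lower bounds for boundary values of Neumann eigenfunctions and tight inclusion of eigenvalues*, arXiv:1512.04165.
- [BLR] C. Bardos, G. Lebeau, J. Rauch, *Sharp sufficient conditions for the observation, control, and stabilization of waves from the boundary*, SIAM J. Control Optim. 30 (1992).
- [BT] A. Borichev, Y. Tomilov, *Optimal polynomial decay of functions and operator semigroups*, Math. Ann. 347 (2010).
- [Bu] R. Buffe, *Stabilization of the wave equation with Ventcel boundary condition*, J. Math. Pures Appl. 108 (2017).
- [CdV] Y. Colin de Verdière, *Quasi-modes sur les variétés riemanniennes*, Invent. Math. 43 (1977).
- [CMM] S. E. Chorfi, L. Maniar, R. Morales, *Controllability and inverse problems for hyperbolic and dispersive equations with dynamic boundary conditions*, arXiv:2505.14795.
- [Ga] J. Galkowski, *The $L^2$ behavior of eigenfunctions near the glancing set*, arXiv:1604.01699.
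- [Ha] A. Haraux, *Une remarque sur la stabilisation de certains systèmes du deuxième ordre en temps*, Portugal. Math. 46 (1989).
- [HLP] D. Henry, O. Lopes, A. Perissinotto, *On the essential spectrum of a semigroup of thermoelasticity*, Nonlinear Anal. 21 (1993).
- [Ja] S. Jaffard, *Contrôle interne exact des vibrations d'une plaque rectangulaire*, Portugal. Math. 47 (1990).
- [KP] V. Kovachev, G. Popov, *Invariant tori for the billiard ball map*, Trans. Amer. Math. Soc. 317 (1990).
- [La] V. F. Lazutkin, *The existence of caustics for a billiard problem in a convex domain*, Math. USSR Izv. 7 (1973); *KAM Theory and Semiclassical Approximations to Eigenfunctions*, Springer, 1993.
- [Le] G. Lebeau, *Équation des ondes amorties*, in Algebraic and Geometric Methods in Mathematical Physics, Kluwer, 1996.
- [PV] H. Parada, N. Vanspranghe, *Optimal stabilization rate for the wave equation with hyperbolic boundary condition*, arXiv:2512.19167.
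- [RT] J. Rauch, M. Taylor, *Exponential decay of solutions to hyperbolic equations in bounded domains*, Indiana Univ. Math. J. 24 (1974).
- [Ta] D. Tataru, *On the regularity of boundary traces for the wave equation*, Ann. Scuola Norm. Sup. Pisa 26 (1998).
- [TW] M. Tucsnak, G. Weiss, *Observation and Control for Operator Semigroups*, Birkhäuser, 2009.
- [Wa] G. N. Watson, *A Treatise on the Theory of Bessel Functions*, 2nd ed., Cambridge University Press, 1944.
- [Zw] M. Zworski, *Semiclassical Analysis*, American Mathematical Society, 2012.
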